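\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Exponential dynamical localization by divided differences]
{Exponential dynamical localization for the almost Mathieu operator
by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Almost Mathieu operator, dynamical localization,
Askey--Wilson operator}
\subjclass[2020]{Primary 81Q10; Secondary 47B36, 39A13}

\begin{abstract}
 We give a short, self-contained proof of the theorem of Jitomirskaya and
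 Kr\"uger on exponential dynamical localization in expectation for the
 supercritical almost Mathieu operator. It iterates one energy-independent
 identity and shows that the decay rate is at least
 $\ln\lambda-2\beta(\alpha)$.
\end{abstract}

\maketitle

\section{Introduction}

A basis of exponentially decaying eigenfunctions does not by itself prevent
wave packets from spreading \cite{rjls95}. For an ergodic operator $H$ on
$\ell^2(\Z)$ with orthonormal eigenbasis $\{\varphi_s\}_s$, the dynamics is
controlled instead by $\sum_s|\varphi_s(0)||\varphi_s(k)|$, which dominates
$|\spr{\delta_k}{\E^{-\I tH}\delta_0}|$ at all times. Following \cite{jk13},
we measure its size by the {\em exponential decay rate in expectation}
\begin{equation}\label{gamma}
 \gamma:=\liminf_{|k|\to\infty}\left(-\frac{1}{|k|}
 \ln\EE\sum_s|\varphi_s(0)||\varphi_s(k)|\right).
\end{equation}
Positivity of $\gamma$ for random potentials goes back to \cite{ks80,a94},
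and its physical consequences are discussed in \cite{ag}.

This note concerns the almost Mathieu operator on $\ell^2(\Z)$,
\begin{equation}\label{am}
 H_\theta u(k)=u(k+1)+u(k-1)+V(k)u(k),\qquad
 V(k)=2\lambda\cos 2\pi(\theta+k\alpha).
\end{equation}
We fix $\lambda>1$ and an irrational $\alpha$, and $\EE$ stands for
$\int_0^1d\theta$. With $\|x\|=\dist(x,\Z)$, put
\[
 \beta(\alpha):=\limsup_{r\to\infty}\left(-\frac{\ln\|r\alpha\|}{r}\right),
\]
which vanishes when $\alpha$ is Diophantine. The earlier results closest to
our subject are these.
\begin{enumerate}
 \item Anderson localization for almost every $\theta$ was proved for
  Diophantine $\alpha$ by Jitomirskaya \cite{j99}, and for
  $\beta(\alpha)<\ln\lambda$ in \cite{ayz17,jl18}. Jitomirskaya and Liu
  \cite{jl26} recently located the spectral transition for every pair
  $(\alpha,\theta)$.
 \item Jitomirskaya and Kr\"uger \cite[Theorem~1.1]{jk13} proved that for
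  each $\lambda>1$ one has $\gamma>0$ whenever $\beta(\alpha)$ lies below an
  unspecified positive constant depending on $\lambda$. They group the
  eigenfunctions by their centers and apply the almost localization theorem
  of Avila and Jitomirskaya \cite{aj10}.
 \item For Diophantine $\alpha$, Jitomirskaya, Kr\"uger and Liu \cite{jkl20}
  showed that $\gamma=\ln\lambda$, using sharp estimates of eigenfunctions
  near resonances. Ge, You and Zhou \cite{gyz23} gave another proof of the
  lower bound, through Aubry duality and quantitative almost reducibility.
\end{enumerate}

Our purpose is to give an elementary proof of the theorem of \cite{jk13}, in
the following explicit form.

\begin{theorem}\label{thm:main}
 Suppose that $\lambda>1$ and $\beta(\alpha)<\frac12\ln\lambda$. Then
 $H_\theta$ has pure point spectrum for almost every $\theta$, and
 \[
  \gamma\geq\ln\lambda-2\beta(\alpha)>0.
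 \]
\end{theorem}

For the time evolution this gives

\begin{corollary}\label{cor:main}
 If $0<\gamma'<\ln\lambda-2\beta(\alpha)$, then for some $C>0$ and all
 $k,\ell\in\Z$,
 \[
  \int_0^1\sup_{t\in\R}|\spr{\delta_k}{\E^{-\I tH_\theta}\delta_\ell}|\,
  d\theta\leq C\E^{-\gamma'|k-\ell|}.
 \]
\end{corollary}

The proof uses no Lyapunov exponents, Green's functions, localization centers
or continued fractions. Nor does it use any earlier localization theorem:
pure point spectrum is obtained at the end, as a consequence. The idea is to
write the matrix of an operator commuting with $H_\theta$ as a function $F$
of the difference and the sum of its two indices. The commutation relation
then reads
\[
 F=\lambda^{-1}D_1D_2F,
\]
where $D_1$ and $D_2$ are the same divided difference, acting in the two
variables. At distance $n+1$ from the diagonal we can iterate this $n$ times
and gain a factor $\lambda^{-n}$. The powers of the divided difference are
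known in closed form, so what remains is to estimate some products of sines.

The ingredients have their own history. After a Fourier transform in the sum
of the indices, the commutation relation becomes one of the two difference
equations that Riedel studied in the rotation algebra; see \cite{r88} and
\cite[(A1.1)]{r00}. The divided difference is that of Askey and Wilson
\cite{aw85}, and the formula for its powers is Cooper's \cite{c02}. Factoring
$V(k)-V(\ell)$ into two sines, and Lagrange interpolation along an orbit of
the rotation, are central to \cite{j99} and its successors. The lower bound
on products of sines is due to Hardy and Littlewood \cite{hl46}, and the use
of a fractional power to integrate a small denominator is borrowed from
\cite{am93}. We include proofs of the identities and estimates that we take
from these sources. What we believe to be new is that iterating the
commutation relation yields localization.

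By \cite{jkl20}, the rate in Theorem~\ref{thm:main} is optimal for
Diophantine $\alpha$. We leave open whether it is optimal when
$\beta(\alpha)>0$. The value $\ln\lambda=2\beta(\alpha)$ does have a meaning:
it is where the spectral transition occurs for the phases with
$2\theta\in\Z+\alpha\Z$, see \cite{jl26}.

\bigskip

In Section~\ref{sec:red}, which is algebraic, we bound the matrix elements of
functions of $H_\theta$ by explicit finite sums. In Section~\ref{sec:sines},
we estimate these sums and integrate over the phase.

\section{Reduction to a question about divided differences}
\label{sec:red}

We work with the correlator of \cite{a94},
\[
 Q_\theta(k,\ell):=\sup_{|f|\leq1}|\spr{\delta_k}{f(H_\theta)\delta_\ell}|,
\]
where $f$ ranges over Borel functions. It is defined whatever the spectral
type, and
\begin{equation}\label{cov}
 Q_\theta(k,\ell)=Q_\theta(\ell,k)=Q_{\theta+\ell\alpha}(k-\ell,0)\leq1.
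\end{equation}
Since $Q_\theta(k,\ell)$ is the total variation of a complex spectral
measure, the supremum may be restricted to continuous $f$. Hence it is lower
semicontinuous, and so measurable, in $\theta$.

Let
\[
 S(x):=2\sin\pi x,\qquad P_n:=\prod_{r=1}^nS(r\alpha),\qquad P_0:=1.
\]
No $P_n$ vanishes, as $\alpha$ is irrational. Both lemmas below rest on the
identity
\begin{equation}\label{trig}
 S(x)S(y)=2\cos\pi(y-x)-2\cos\pi(y+x).
\end{equation}
For an arbitrary function $g:\R\to\CC$ define
\[
 Dg(x):=\frac{g(x+\alpha)-g(x-\alpha)}{S(x)}\quad\text{for }x\notin\Z,
\]
and $Dg(x):=0$ for $x\in\Z$. On functions of $(x,y)\in\R^2$, let $D_1$ and
$D_2$ denote $D$ acting in $x$ and in $y$. These two operators commute.

\begin{lemma}\label{lem:comm}
 Let $A$ be a bounded operator commuting with $H_\theta$. Define
 $F:\R^2\to\CC$ by
 \begin{equation}\label{F}
  F\big((k-\ell)\alpha,\;2\theta+(k+\ell)\alpha\big)
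  :=\spr{\delta_k}{A\delta_\ell},\qquad k,\ell\in\Z,
 \end{equation}
 and $F:=0$ at all other points. If $n\geq0$ and
 $x+r\alpha,\,y+r\alpha\notin\Z$ for all integers $|r|\leq n$, then
 \[
  F(x,y)=\lambda^{-n}D_1^nD_2^nF(x,y).
 \]
\end{lemma}

\begin{proof}
 In terms of $A_{k,\ell}=\spr{\delta_k}{A\delta_\ell}$, the relation
 $H_\theta A=AH_\theta$ says that
 \[
  A_{k+1,\ell}+A_{k-1,\ell}-A_{k,\ell+1}-A_{k,\ell-1}
  =\big(V(\ell)-V(k)\big)A_{k,\ell}.
 \]
 At $x=(k-\ell)\alpha$, $y=2\theta+(k+\ell)\alpha$ we have
 $V(\ell)-V(k)=\lambda S(x)S(y)$ by \eqref{trig}. Therefore
 \begin{multline*}
  F(x+\alpha,y+\alpha)+F(x-\alpha,y-\alpha)
  -F(x-\alpha,y+\alpha)-F(x+\alpha,y-\alpha)\\
  =\lambda S(x)S(y)F(x,y).
 \end{multline*}
 This also holds at every other point $(x,y)$, since there all five terms
 vanish. So $F(x,y)=\lambda^{-1}D_1D_2F(x,y)$ whenever $x,y\notin\Z$. The
 right side involves $F$ only at the four points $(x\pm\alpha,y\pm\alpha)$,
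 which satisfy the hypothesis with $n-1$ in place of $n$. Induction on $n$
 finishes the proof.
\end{proof}

Expanding $D^n$ produces $2^n$ terms, in which a small denominator may be
repeated many times. The next lemma, Cooper's formula, collects them into
$n+1$ terms with no such repetition. Here and below $a$ and $b$ are
nonnegative integers.

\begin{lemma}\label{lem:cooper}
 If $n\geq0$ and $x+r\alpha\notin\Z$ for all integers $|r|\leq n$, then
 \[
  D^ng(x)=\sum_{a+b=n}c_{a,b}(x)\,g\big(x+(a-b)\alpha\big)
 \]
 for every $g$, where
 \begin{equation}\label{c}
  c_{a,b}(x):=(-1)^b\,\frac{P_{a+b}}{P_aP_b}\cdot
  \frac{S(x+(a-b)\alpha)}{\prod_{r=-b}^aS(x+r\alpha)}.
 \end{equation}
\end{lemma}

\begin{proof}
 The case $n=0$ holds because $c_{0,0}=1$. For $n\geq1$, apply the formula
 for $D^{n-1}$ to $Dg$. If $a+b=n$, the resulting coefficient of
 $g(x+(a-b)\alpha)$ is
 \begin{multline*}
  \frac{c_{a-1,b}(x)}{S(x+(a-b-1)\alpha)}
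  -\frac{c_{a,b-1}(x)}{S(x+(a-b+1)\alpha)}\\
  =(-1)^b\,\frac{P_{n-1}}{P_aP_b}\cdot
  \frac{S(a\alpha)S(x+a\alpha)+S(b\alpha)S(x-b\alpha)}
  {\prod_{r=-b}^aS(x+r\alpha)}.
 \end{multline*}
 A term with index $-1$ is omitted on the left, which matches $S(0)=0$ on the
 right. By \eqref{trig}, the last numerator equals
 \[
  2\cos\pi(x-2b\alpha)-2\cos\pi(x+2a\alpha)=S(n\alpha)S(x+(a-b)\alpha).
 \]
 Thus the coefficient is $c_{a,b}(x)$.
\end{proof}

Write $N_n(x):=\sum_{a+b=n}|c_{a,b}(x)|$. The two lemmas combine to give

\begin{corollary}\label{cor:red}
 If $2\theta\notin\Z+\alpha\Z$ and $n\geq0$, then
 \[
  Q_\theta(n+1,0)\leq\lambda^{-n}\,N_n\big((n+1)\alpha\big)\,
  N_n\big(2\theta+(n+1)\alpha\big).
 \]
\end{corollary}

\begin{proof}
 Take $A=f(H_\theta)$ with $|f|\leq1$ in \eqref{F}, so that $|F|\leq1$
 everywhere. The points $x=(n+1)\alpha$ and $y=2\theta+(n+1)\alpha$ satisfy
 the hypotheses of both lemmas. Using Lemma~\ref{lem:comm}, and then
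 Lemma~\ref{lem:cooper} in each variable, we get
 \[
  |\spr{\delta_{n+1}}{A\delta_0}|=\lambda^{-n}|D_1^nD_2^nF(x,y)|
  \leq\lambda^{-n}N_n(x)N_n(y).\qedhere
 \]
\end{proof}

\section{Products of sines}
\label{sec:sines}

To estimate $N_n$ we need two classical facts, about $P_n$ and about the
largest Gaussian binomial coefficient
\[
 B_n:=\max_{a+b=n}\left|\frac{P_n}{P_aP_b}\right|\geq1.
\]
Throughout this section $q=\E^{2\pi\I\alpha}$, so that
$|1-q^r|=|S(r\alpha)|\geq4\|r\alpha\|$.

\begin{lemma}\label{lem:sines}
 If $\beta(\alpha)<\infty$, then
 \[
  \lim_{n\to\infty}\frac1n\ln B_n=0
  \qquad\text{and}\qquad
  \limsup_{n\to\infty}\frac1n\ln\frac1{|P_n|}\leq\beta(\alpha).
 \]
\end{lemma}

\begin{proof}
 The polynomial $g(z)=\prod_{r=0}^{n-1}(1-q^rz)=\sum_{a=0}^ng_az^a$ satisfies
 $(1-z)g(qz)=(1-q^nz)g(z)$. Hence $(1-q^a)g_a=(q^n-q^{a-1})g_{a-1}$, and as
 $g_0=1$ this gives $|g_a|=|P_n/(P_aP_{n-a})|$. Fix $0<\rho<1$. The function
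 $t\mapsto\ln|1-\rho\E^{2\pi\I t}|$ is continuous with mean zero, so its
 averages along the rotation by $\alpha$ tend to zero uniformly, by Weyl's
 theorem. Thus $\max_{|z|=\rho}|g(z)|=\E^{o(n)}$, and Cauchy's estimate gives
 $B_n\leq\rho^{-n}\E^{o(n)}$. Letting $\rho\to1$ proves the first claim.

 For the second claim, note that
 \[
  G(z)=\exp\left(\sum_{r=1}^\infty\frac{z^r}{r(1-q^r)}\right)
  =\sum_{n=0}^\infty G_nz^n
 \]
 is analytic in $|z|<\E^{-\beta(\alpha)}$, and that
 $G(qz)/G(z)=\exp(-\sum_{r\geq1}z^r/r)=1-z$. Hence $(1-q^n)G_n=G_{n-1}$, and
 as $G_0=1$ this gives $|G_n|=1/|P_n|$. Now apply the Cauchy--Hadamard
 formula for the radius of convergence.
\end{proof}

We can now bound the correlator at an individual phase.

\begin{theorem}\label{thm:point}
 If $2\theta\notin\Z+\alpha\Z$ and $n\geq0$, then
 \[
  Q_\theta(n+1,0)\leq\varepsilon_n\sum_{r=1}^{2n+1}
  \frac1{|S(2\theta+r\alpha)|},
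  \qquad
  \varepsilon_n:=\frac{4(n+1)^2B_n^2B_{2n+1}}{\lambda^n|P_{2n+1}|}.
 \]
\end{theorem}

\begin{proof}
 Let $x=(n+1)\alpha$, $y=2\theta+(n+1)\alpha$ and $a+b=n$. We have
 $\prod_{r=-b}^aS(x+r\alpha)=P_{n+1+a}/P_a$. Since $|S|\leq2$ and
 $b+(n+1+a)=2n+1$, formula \eqref{c} gives
 \begin{equation}\label{cx}
  |c_{a,b}(x)|\leq\frac{2|P_n|}{|P_bP_{n+1+a}|}
  \leq\frac{2B_{2n+1}|P_n|}{|P_{2n+1}|}.
 \end{equation}

 To treat $c_{a,b}(y)$, put $z=\E^{2\pi\I y}$ and $z_r=q^{-r}$ for
 $-b\leq r\leq a$. The $z_r$ are distinct, so we have the partial fraction
 expansion
 \[
  \prod_{r=-b}^a\frac1{z-z_r}
  =\sum_{r=-b}^a\frac1{(z-z_r)\prod_{j\neq r}(z_r-z_j)}.
 \]
 Here $|z-z_r|=|S(y+r\alpha)|$ and
 $\prod_{j\neq r}|z_r-z_j|=|P_{b+r}P_{a-r}|\geq|P_n|/B_n$. So \eqref{c} gives
 \begin{equation}\label{cy}
  |c_{a,b}(y)|\leq\frac{2B_n}{\prod_{r=-b}^a|S(y+r\alpha)|}
  \leq\frac{2B_n^2}{|P_n|}\sum_{r=-n}^n\frac1{|S(y+r\alpha)|}.
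 \end{equation}
 Sum each of \eqref{cx} and \eqref{cy} over the $n+1$ pairs $(a,b)$ and
 insert the results in Corollary~\ref{cor:red}. The factors $|P_n|$ cancel,
 leaving the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
 Put $\Gamma=\ln\lambda-2\beta(\alpha)>0$. By Lemma~\ref{lem:sines},
 $\limsup_{n\to\infty}\frac1n\ln\varepsilon_n\leq-\Gamma$. Given
 $0<\gamma'<\Gamma$, choose $0<p<1$ with $p\Gamma>\gamma'$. We have
 $Q_\theta\leq Q_\theta^p$ because $Q_\theta\leq1$, and $t\mapsto t^p$ is
 subadditive. Theorem~\ref{thm:point}, which excludes only countably many
 $\theta$, therefore gives
 \[
  \int_0^1Q_\theta(n+1,0)\,d\theta
  \leq(2n+1)\,\varepsilon_n^p\int_0^1\frac{dx}{|S(x)|^p}.
 \]
 The last integral is finite since $p<1$. In view of \eqref{cov}, there is
 thus a constant $C$ such that
 \begin{equation}\label{decay}
  \int_0^1Q_\theta(k,\ell)\,d\theta\leq C\E^{-\gamma'|k-\ell|},
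  \qquad k,\ell\in\Z.
 \end{equation}
 This proves Corollary~\ref{cor:main}, as the functions $f(E)=\E^{-\I tE}$
 are among those in the definition of $Q_\theta$.

 Pure point spectrum follows by the usual RAGE argument. By \eqref{decay} and
 $Q_\theta^2\leq Q_\theta$, almost every $\theta$ satisfies
 $\sum_kQ_\theta(k,\ell)^2<\infty$ for all $\ell$. Fix such a $\theta$, and
 let $\Pi$ be the projection onto the continuous subspace of $H_\theta$, that
 is, the spectral projection of the complement of the set of eigenvalues. For
 every $T>0$,
 \[
  \|\Pi\delta_\ell\|^2=\sum_{k\in\Z}\frac1T\int_0^T
  |\spr{\delta_k}{\E^{-\I tH_\theta}\Pi\delta_\ell}|^2\,dt.
 \]
 The $k$th term is at most $Q_\theta(k,\ell)^2$, and it tends to zero as
 $T\to\infty$ by Wiener's theorem on measures without atoms. By dominated
 convergence $\Pi\delta_\ell=0$ for all $\ell$, so $\Pi=0$.

 Finally, the eigenvalues $E_s$ of $H_\theta$ are simple, because the
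 Wronskian of two $\ell^2$ solutions is constant and hence zero. The values
 $f(E_s)$ can therefore be chosen independently, and
 \[
  Q_\theta(k,0)=\sup_{|f|\leq1}
  \Big|\sum_sf(E_s)\varphi_s(k)\overline{\varphi_s(0)}\Big|
  =\sum_s|\varphi_s(0)||\varphi_s(k)|.
 \]
 So \eqref{decay} gives $\gamma\geq\gamma'$, and we let $\gamma'\to\Gamma$.
\end{proof}

\end{document}
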